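\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Critical velocity of a dipolar gas for a laser of finite strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a moving laser pushes the critical velocity of a dipolar Bose-Einstein condensate below the Landau velocity set by the roton. For a uniform quasi-two-dimensional gas and a weak laser we prove, within Gross-Pitaevskii theory, that the deficit is quadratic in the laser amplitude. To leading order it is the same for attractive and repulsive beams, and it depends on the beam only through its Fourier component at the roton wave vector. We identify the coefficient with the threshold of a point-forced Davey-Stewartson equation and bound it from both sides in closed form. In a purely dipolar gas the law holds at every density below the roton instability. Close to that instability the bounds fix the coefficient to within 13\%.
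\end{abstract}

\maketitle

Landau's explanation of superfluidity in liquid $^4$He rests on the excitation spectrum $\omega(k)$ alone~\cite{Landau}. A body cannot emit an excitation unless it moves faster than
\begin{equation}
v_L=\min_k\,\omega(k)/k .
\end{equation}
In helium the minimum lies near the roton, as experiments with drifting ions confirmed~\cite{Allum}. The argument treats the body as an infinitesimal perturbation. A real probe deforms the fluid, and the deformed flow may fail earlier.

In atomic Bose-Einstein condensates (BECs) the probe is a laser beam, and dissipation does begin well below $v_L$~\cite{Raman}. For contact interactions, where $v_L$ is the speed of sound, there are analytic theories of this reduction~\cite{Frisch,Hakim,Huynh}. They locate the speed at which the stable stationary flow around the obstacle is lost.

A flattened dipolar BEC has a roton~\cite{Santos}, and here much less is known. Wilson, Ronen and Bohn~\cite{Wilson} simulated a laser crossing a trapped gas. In the roton regime they found a critical velocity below $v_L$, and they ascribed the difference to a rise in density caused by the laser. Later work simulated the uniform planar gas~\cite{Ticknor} and measured an anisotropic critical velocity in dysprosium~\cite{Wenzel}. Stationary flows in models of helium~\cite{Muller} and solitary waves near the roton speed~\cite{Villois} have been computed numerically. To our knowledge, no law for the dependence of the roton-limited critical velocity on the probe strength has been derived.

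In this Letter we derive and prove such a law. Several ingredients have precedents. Pitaevskii described superflow near $v_L$ by a coherent roton amplitude~\cite{Pitaevskii}. P\u{a}r\u{a}u and Dias gave a weakly nonlinear theory of a line load moving on floating ice near the minimum phase speed~\cite{Parau}. Our splitting of Fourier space follows the reduction of unforced water waves to a Davey-Stewartson equation by Buffoni, Groves and Wahl\'en~\cite{Buffoni}. Local elliptic equations with a point source are known to have a largest admissible source strength~\cite{Naito}, but the proofs rely on positivity. Our effective interaction is nonlocal and can change sign, so we use a differential inequality based on dilations instead.

We consider a planar gas of uniform background density, described by the Gross-Pitaevskii equation (GPE)
\begin{equation}
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+W*(|\Psi|^2-1)+UV(\rr-vt\ee)\Big]\Psi .
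\label{GPE}
\end{equation}
Here $\hbar=M=1$, the density is absorbed into $W$, and $\ee$ is the unit vector along $x$. The laser has amplitude $U\ge0$ and a real profile $V$ of either sign. We take $\hat V(\kk)=\int Ve^{-i\kk\cdot\rr}d\rr$ to be continuous, bounded and integrable, and $\hat W$ to be real, even, continuous and bounded. Define
\begin{equation}
L(\kk)=\frac{k^2}{4}+\hat W-v^2\chi=\frac{\omega^2-v^2k_x^2}{k^2},\quad \chi=\frac{k_x^2}{k^2}.
\end{equation}
We assume that a nondegenerate roton sets $v_L$. This means that $c^2\equiv\hat W(0)>v_L^2>0$ and that, at $v=v_L$, $L$ is positive except at $\pm k_0\ee$, where
\begin{equation}
L\simeq\alpha(k_x\mp k_0)^2+\beta k_y^2,\qquad \alpha,\beta>0 .
\label{hyp}
\end{equation}
For isotropic interactions $\beta=v_L^2/k_0^2$. We also assume that $V_r\equiv|\hat V(k_0\ee)|\neq0$.

Write $\Psi=(1+u/2)e^{i\theta}$, so that the density change is $\eta=u+u^2/4$. Flows that are stationary in the frame of the laser are critical points of
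\begin{equation}
F=\int\Big[\tfrac18|\nabla u|^2+\tfrac12\eta\,W*\eta+UV\eta\Big]d\rr+T[\eta].
\label{F}
\end{equation}
The last term is the minimum over $\theta$ of $\int[\frac12(1+\eta)|\nabla\theta|^2-v\eta\,\partial_x\theta]$. With $P$ the projector onto gradient fields,
\begin{equation}
T=-\tfrac12v^2\big\langle P\eta\ee,(1+P\eta P)^{-1}P\eta\ee\big\rangle .
\label{T}
\end{equation}
All brackets denote real $L^2$ inner products. We measure the stability of a flow by its margin $m=\inf_\phi F''[\phi,\phi]/\langle\phi,L\phi\rangle$. The margin equals 1 without the laser and is positive as long as every small excitation costs energy.

Now turn the laser on at fixed $v<v_L$. A unique family of stationary flows $u\in H^2$ grows continuously out of $u=0$. For $0\le\sigma<1$, let $U_\sigma(v)$ be the amplitude up to which this family exists with $m>\sigma$. Let $v_\sigma(U)$ be the infimum of the speeds with $U_\sigma(v)\le U$, or $v_L$ if there are none. The critical velocity $v_c$ is $v_\sigma$ at $\sigma=0$. We will determine
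\begin{equation}
\Lambda_\sigma(U)=\frac{\alpha\beta\,(v_L^2-v_\sigma^2)}{U^2V_r^2}
\label{Lambda}
\end{equation}
as $U\to0$.

The answer involves an effective attraction between rotons,
\begin{equation}
G(\chi)=\frac{s^2}{L_0}+2s+\frac{9W_1^2}{2L_2},
\label{G}
\end{equation}
where $W_1=\hat W(k_0\ee)$, $s=W_1+2v_L^2\chi$, $L_0=c^2-v_L^2\chi$, and $L_2=L(2k_0\ee)$ at $v=v_L$. It acts as a Fourier multiplier in the envelope equation
\begin{equation}
(1-\nabla^2)A-A\,G|A|^2=\kappa\,\delta(\XX).
\label{DS}
\end{equation}
A wave vector $\mathbf p$ conjugate to $\XX$ has $\chi=\beta p_x^2/(\beta p_x^2+\alpha p_y^2)$. A bar will denote the average over directions of $\mathbf p$, so that $\bar\chi=\sqrt\beta/(\sqrt\alpha+\sqrt\beta)$, and $\|G\|=\max|G|$. Let $\kappa_c$ be the source strength up to which the branch of Eq.~(\ref{DS}) that starts from $A=0$ exists and is strictly stable. Our results are as follows, with all limits taken as $U\to0$.

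(i) If $\bar G>0$, then
\begin{equation}
\frac{7\zeta(3)}{32\pi^2}\,\bar G\le\liminf\Lambda_0\le\limsup\Lambda_0\le\frac1{\kappa_c^2}\le\frac{\|G\|}{11.0}.
\label{main}
\end{equation}
Thus $v_L-v_c$ is exactly of order $U^2$.

(ii) If $\bar G>0$, both $\liminf\Lambda_\sigma$ and $\limsup\Lambda_\sigma$ tend to $\kappa_c^{-2}$ as $\sigma\to0^+$. The speed at which the stability margin closes therefore has the exact coefficient $\kappa_c^{-2}$.

(iii) If $G$ is sufficiently close to a constant $g>0$, then $\Lambda_0$ itself tends to $\kappa_c^{-2}$. For $G=g$ we have $11.0\le g\kappa_c^2\le14.1$.

(iv) If $G\le0$ in all directions, then $\Lambda_0\to0$.

(v) For perpendicular dipoles with a Gaussian axial profile and zero scattering length, our assumptions hold and $\bar G>0$ at every density below the roton instability.

To prove these statements, we first reduce the GPE to Eq.~(\ref{DS}). Set
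\begin{equation}
\epsilon^2=v_L^2-v^2,\qquad \kappa=\frac{UV_r}{\epsilon\sqrt{\alpha\beta}},
\end{equation}
and $\ell=\ln(1/\epsilon)$. Let $|f|_r$ be the $L^{r/(r-1)}$ norm of $\hat f$ with measure $d\kk/4\pi^2$. These norms obey H\"older's inequality, by Young's convolution inequality, and bounded multipliers act boundedly on them. Expanding Eq.~(\ref{F}) gives $F=\frac12\langle u,Lu\rangle+U\langle V,u\rangle+\NN(u)$, where
\begin{equation}
\NN=\tfrac14U\langle V,u^2\rangle+\sum_{j\ge3}F_j(u).
\end{equation}
The $j$-linear form $F_j$ has a Fourier kernel bounded by $C^j$. Hence $|F_j(f_1,\dots,f_j)|\le C^j\prod_i|f_i|_{r_i}$ whenever $\sum_i1/r_i=1$.

In the two discs $|\kk\mp k_0\ee|<k_0/4$, $L$ is comparable to $\epsilon^2+|\kk\mp k_0\ee|^2$. Outside them it is comparable to $1+k^2$. Let $\Pi$ project onto the outside, and write
\[
u=f+u_1+u_2,\quad f=(1-\Pi)u,\quad u_1=-UL^{-1}\Pi V .
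\]
With $\XX=\epsilon(x/\sqrt\alpha,y/\sqrt\beta)$ and $e^{i\varphi_0}=-\hat V(k_0\ee)/V_r$, we parametrize $f$ by a complex function $a\in H^1$:
\begin{align}
f&=\epsilon\,e^{i\varphi_0}A_\epsilon(\XX)e^{ik_0x}+\mathrm{c.c.},\nonumber\\
\hat A_\epsilon(\mathbf p)&=\mu\,\hat a+\frac{\kappa\mu^2}{1+p^2}\,\frac{\hat V(\kk)}{\hat V(k_0\ee)} .
\label{param}
\end{align}
Here $\kk=k_0\ee+\epsilon(p_x/\sqrt\alpha,p_y/\sqrt\beta)$, and $\mu^2=\epsilon^2(1+p^2)/L(\kk)$ inside the disc, with $\mu=0$ outside. The second term is the exact linear response. The factor $\mu$ is uniformly bounded and tends to 1 pointwise. Below, $\|a\|$ denotes the $H^1$ norm.

For bounded $\|a\|$ and $\kappa$, Eq.~(\ref{param}) and the definition of $u_1$ give
\begin{equation}
|f|_r\lesssim\epsilon^{1-2/r},\qquad |f|_\infty\lesssim\epsilon\ell,\qquad |u_1|_r\lesssim\epsilon .
\label{sizes}
\end{equation}
The first bound holds for $2\le r<\infty$ and the last for all $r\ge1$. The remaining field obeys $u_2=-L^{-1}\Pi\NN'(u)$. On the ball $\|u_2\|_{H^2}\le\epsilon^{3/4}$ we have
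\[
|\NN'(u)|_2\lesssim|u|_4^2+\epsilon|u|_\infty\lesssim\epsilon,\qquad
\|\NN''\|_{L^2\to L^2}\lesssim\epsilon^{3/4}.
\]
The equation is therefore a contraction, and its unique solution in the ball has $\|u_2\|_{H^2}\lesssim\epsilon$. Substituting back gives $u_2=-L^{-1}F_3'(f)+O(\epsilon^2\ell)$ in $H^2$. We used here that the Fourier support of $F_3'(f)$ misses the discs, which also gives $F_3(f)=0$.

Most terms of $\NN$ are negligible. With $u_\perp=u_1+u_2$,
\begin{align}
|U\langle V,u^2\rangle|&\lesssim\epsilon|V|_{4/3}|u|_8^2,\nonumber\\
|F_3(f,f,u_1)|&\lesssim|f|_8^2|u_1|_{4/3},\nonumber\\
|F_3(f,u_\perp,u_\perp)|+|F_3(u_\perp)|&\lesssim(|f|_4+|u_\perp|_4)|u_\perp|_{8/3}^2,\nonumber\\
|F_4(u)-F_4(f)|&\lesssim(|f|_4+|u_\perp|_4)^3|u_\perp|_4,\nonumber\\
\textstyle\sum_{j\ge5}|F_j(u)|&\lesssim|u|_4^4|u|_\infty .
\label{small}
\end{align}
Each line is $O(\epsilon^{5/2})$. For $\hat a$ supported in the disc, and after dropping the constant $-\frac12U^2\langle V,L^{-1}V\rangle$, we obtain
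\begin{align}
F={}&\epsilon^2\sqrt{\alpha\beta}\,\|a\|^2+F_4(f)\nonumber\\
&-\tfrac12\langle F_3'(f),L^{-1}F_3'(f)\rangle+O(\epsilon^{5/2}).
\label{Fred}
\end{align}

We next evaluate the quartic terms. With $\tilde L=L-k^2/4$, Eqs.~(\ref{F}) and (\ref{T}) give
\begin{align*}
F_3&=\tfrac14\langle u^2,\tilde Lu\rangle+T_3,\\
F_4&=\tfrac1{32}\langle u^2,\tilde Lu^2\rangle+\tfrac14\langle T_3',u^2\rangle+T_4,
\end{align*}
where $T_3=\frac12v^2\int u|Pu\ee|^2$ and $T_4=-\frac12v^2\int|P(uPu\ee)|^2$. Take $f=Ae^{ik_0x}+\mathrm{c.c.}$ with slowly varying $A$ and $v=v_L$. Put $h=k_0^2/4=v_L^2-W_1$. On the zeroth, first and second harmonics, $\tilde L$ equals $L_0$, $-h$ and $L_2-4h$, while $\ee\cdot P\ee$ equals $\chi$, 1 and 1. Writing $Z=A^2e^{2ik_0x}+\mathrm{c.c.}$, we find
\begin{align*}
T_3'&=(s+h)|A|^2+\tfrac32v_L^2Z,\\
T_4&=-\langle|A|^2,(s+h)|A|^2\rangle,\\
F_3'&=(s+\tfrac12L_0)|A|^2+(\tfrac32W_1+\tfrac14L_2)Z,\\
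F_4&=\big\langle|A|^2,(\tfrac18L_0+\tfrac1{16}L_2+\tfrac34W_1-\tfrac12s)|A|^2\big\rangle .
\end{align*}
The two quartic terms of Eq.~(\ref{Fred}) add up to $-\frac12Q(A)$, where $Q(A)=\langle|A|^2,G|A|^2\rangle$ and $G$ is given by Eq.~(\ref{G}).

This slowly varying limit is uniform for bounded $\|a\|$ and $\kappa$. To see this, let $\Gamma=K_0(|\XX|)/2\pi$ be the Green function of $H=1-\nabla^2$, and let $A=a+\kappa\Gamma$. H\"older's inequality and dominated convergence give $|A_\epsilon-A|_4\to0$ uniformly. The components of $A$ with $p>p_0$ have $|\cdot|_4$ norm $O(p_0^{-1/2})$. For $p\le p_0$ the bounded quartic kernel converges uniformly, since the only discontinuous factor, $\chi$ on the zeroth harmonic, is scale invariant.

Define $E_\epsilon(a,\kappa)$ as the reduced energy (\ref{Fred}) divided by $2\epsilon^2\sqrt{\alpha\beta}$. Components of $\hat a$ outside the disc are included through $\frac12\|a\|^2$ only, so they vanish at critical points. We have shown that, uniformly on bounded sets,
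\begin{equation}
E_\epsilon\to E_0=\tfrac12\|a\|^2-\tfrac14Q(a+\kappa\Gamma).
\label{limit}
\end{equation}
All the estimates involve only moduli of Fourier transforms, so they remain valid when $\mathrm{Re}\,a$, $\mathrm{Im}\,a$ and $\kappa$ are complexified. The functionals are then holomorphic, and Cauchy's estimates show that all derivatives converge as well. The critical points of $E_0$ solve Eq.~(\ref{DS}).

The reduction also preserves stability. The outer block of $F''$ is $L+O(\epsilon\ell)$, and $E_\epsilon''$ is the normalized Schur complement of this block. The cross block is bounded in the norm $\langle\phi,L\phi\rangle^{1/2}$, because $|u|_4\lesssim\epsilon^{1/2}$ and $|\phi|_4\lesssim\epsilon^{-1/2}\langle\phi,L\phi\rangle^{1/2}$ for $\phi$ in the discs. Hence $m$ and $\tilde m=\inf E_\epsilon''[\phi,\phi]/\|\phi\|^2$ are positive together, and in that case
\begin{equation}
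\tilde m/C\le m\le\tilde m .
\label{margin}
\end{equation}

We now study $E_0$. Write $N=A\,G|A|^2$, so that a critical point obeys $Ha=N$ and has Hessian $\HH=H-N'(A)$. We call it weakly stable if $\HH\ge0$. Since $G$ is smooth in angle and homogeneous of degree zero, it is bounded on $L^r$ for $1<r<\infty$. Thus the potential $\Phi=G|A|^2$ lies in all these spaces, and $a\in H^2$. The $L^2$ norm of $\Phi$ outside a large disc is small, so the usual exponentially weighted energy estimate shows that $A$ and $\nabla A$ decay exponentially in $L^2$. Then $H(X_ia)=X_iN-2\partial_ia\in L^2$, and therefore $D=\XX\cdot\nabla A$ belongs to $H^1$.

The function $A_\lambda=A(\lambda\XX)$ solves $(\lambda^2-\nabla^2)A_\lambda-\lambda^2N(A_\lambda)=\kappa\delta$, and $Q(A_\lambda)=Q/\lambda^2$. Differentiating at $\lambda=1$ gives
\begin{equation}
\HH D=2N-2A,\qquad\langle N,D\rangle=-Q/2 .
\label{dil}
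\end{equation}
We can compute $\langle N,D\rangle=\langle Ha,D\rangle$ in a second way. Using $\langle Ha,\XX\cdot\nabla a\rangle=-\int|a|^2$, $H(\XX\cdot\nabla\Gamma)=-2\Gamma$ and $\int\Gamma^2=1/4\pi$, we get $\langle N,D\rangle=\kappa^2/4\pi-\int|A|^2$. Since $\langle A,D\rangle=-\int|A|^2$, it follows that
\begin{equation}
\langle D,\HH D\rangle=\kappa^2/2\pi .
\label{DHD}
\end{equation}

These identities bound all weakly stable solutions with bounded $\kappa$, whatever the sign of $G$. Let $J=\kappa\langle a,N'(A)\Gamma\rangle$. Since $N'(A)A=3N$ and $\langle N,a\rangle=\|a\|^2$, we have $0\le\langle a,\HH a\rangle=J-2\|a\|^2$. The Cauchy-Schwarz inequality for the form $\HH$ then gives
\[
2\|\nabla a\|_{L^2}^2-2\kappa\langle a,\Gamma\rangle=\langle a,\HH D\rangle\le\kappa\sqrt{J/2\pi}.
\]
Hence $\|a\|\lesssim J^{1/2}$ and $\|\nabla a\|_{L^2}\lesssim J^{1/4}$. Because $\Gamma\in L^{4/3}\cap L^{12}$, the H\"older and Gagliardo-Nirenberg inequalities give
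\[
J\lesssim1+\|a\|_{L^{12}}^3\lesssim1+\|a\|^{1/2}\|\nabla a\|_{L^2}^{5/2}\lesssim1+J^{7/8}.
\]
So $J$ and $\|a\|$ are bounded by a constant that depends only on $G$ and the bound on $\kappa$.

Stability also gives compactness. Let $a_n$ be bounded, weakly stable critical points of $E_{\epsilon_n}(\cdot,\kappa_n)$, with $0\le\epsilon_n\to0$ and $\kappa_n\to\kappa$. Pass to a subsequence with weak limit $a$, and put $b_n=a_n-a$. By Rellich's theorem, $|b_n|^2\to0$ weakly in $L^2$, and $\phi b_n\to0$ strongly in $L^2$ for each fixed $\phi\in L^4$. Every quartic term that contains both a fixed factor and a factor $b_n$ therefore tends to zero. It follows that $a$ is a critical point of $E_0$, and that
\[
\|b_n\|^2-Q(b_n)\to0,\qquad\|b_n\|^2-3Q(b_n)\ge-o(1).
\]
These relations force $\|b_n\|\to0$, so $a$ is weakly stable. The same argument shows that $N'(A)$ is compact relative to $H$.

Consequently, for bounded $\kappa$ and small $\epsilon$, the stable family of the GPE never leaves the region where the reduction applies. It cannot reach $\|u_2\|_{H^2}=\epsilon^{3/4}$, because inside that ball $u_2=O(\epsilon)$. It also cannot reach a fixed value of $\|a\|$ above the bound just found. If it did so along a sequence $\epsilon_n\to0$, the limit would violate that bound.

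We can now bound the threshold from below. Let $\kappa_\sigma(\epsilon)$ be the value of $\kappa$ at $U=U_\sigma(v)$. On any interval $[0,\kappa_1]$ with $\kappa_1<\kappa_c$, the envelope branch has a positive minimum margin. By Eq.~(\ref{limit}) and the implicit function theorem, it persists for small $\epsilon$, and $a$ and $\tilde m$ converge uniformly. With Eq.~(\ref{margin}), this gives $\liminf\kappa_\sigma\ge\kappa_1$ for $\sigma=0$ and for all sufficiently small $\sigma>0$.

To estimate $\kappa_c$ we use the sharp inequality $\|\phi\|^2\ge S\|\phi\|_{L^4}^2$, where $S^2=2\times11.70$ is twice the Townes mass~\cite{Weinstein}. We also need $\int_0^\infty rK_0^4\,dr=7\zeta(3)/8$~\cite{Bailey}, which gives $\int\Gamma^4=7\zeta(3)/64\pi^3$. Let $\xi=\|A\|_{L^4}$. From $\|a\|^2=\langle N,a\rangle$ and the form of $\HH$,
\[
\xi-\|G\|\xi^3/S\le\kappa\|\Gamma\|_{L^4},\qquad\tilde m\ge1-3\|G\|\xi^2/S .
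\]
By continuity, $\xi$ stays below $\xi_*=(S/3\|G\|)^{1/2}$ as long as $\kappa\|\Gamma\|_{L^4}<2\xi_*/3$. The branch is strictly stable throughout this range, so
\begin{equation}
\|G\|\,\kappa_c^2\ge\frac{4S}{27\|\Gamma\|_{L^4}^2}>11.0 .
\label{lower}
\end{equation}

The upper bound is the central step. Let $e(\kappa)$ be the value of $E_\epsilon$ along a stable branch, and define $Y=(4e-2\kappa e')/\kappa^4$. Because the Hessian is positive, every $\phi\in H^1$ satisfies
\begin{equation}
e''\le\partial_\tau^2E_\epsilon(a+\tau\phi,\kappa+\tau)\big|_{\tau=0}.
\label{trial}
\end{equation}
Consider first $\epsilon=0$. Then $e'=-\langle N,\Gamma\rangle$ and $\|a\|^2=Q+\kappa e'$, so that $Y=Q/\kappa^4$. Since $\Gamma$ is radial, $Y$ tends to $Y_0=\bar G\int\Gamma^4$ as $\kappa\to0$. Choose $\kappa\phi=a+\lambda D$. Equations~(\ref{dil}) and (\ref{DHD}) turn Eq.~(\ref{trial}) into
\[
\kappa^2e''\le\kappa e'-2Q+2\lambda Q+\lambda^2\kappa^2/2\pi .
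\]
The best choice, $\lambda=-2\pi Q/\kappa^2$, yields
\begin{equation}
Y'\ge4\pi\kappa Y^2 .
\label{riccati}
\end{equation}
If $Y_0>0$, then $0<1/Y\le1/Y_0-2\pi\kappa^2$. A stable branch therefore cannot extend beyond $\kappa^2=1/2\pi Y_0$.

The same conclusion holds for the GPE. Suppose that its family is stable up to $\kappa_1$ along a sequence $\epsilon_n\to0$, and fix a small $\kappa_0>0$. Then Eq.~(\ref{riccati}) holds on $[\kappa_0,\kappa_1]$ with an error that vanishes uniformly. Otherwise we could select points where it fails by a fixed amount, extract a convergent subsequence, and insert the trial function of its limit into Eq.~(\ref{trial}), which gives a contradiction. The values $Y(\kappa_0)$ converge to that of the envelope branch. Integrating, and letting $n\to\infty$ and then $\kappa_0\to0$, we obtain
\begin{equation}
\kappa_1^2\le\frac1{2\pi Y_0}=\frac{32\pi^2}{7\zeta(3)\bar G}.
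\label{upper}
\end{equation}

It remains to convert thresholds into speeds. For $v$ bounded away from $v_L$, $L\gtrsim1+k^2$ uniformly, so $U_\sigma(v)$ is bounded away from zero. Only speeds near $v_L$ matter as $U\to0$, and asymptotic bounds on $\kappa_\sigma^{-2}$ become the same bounds on $\Lambda_\sigma$. This proves (i).

For (ii), note that the margin of the envelope branch has infimum zero on $[0,\kappa_c)$. Otherwise the branch, being bounded, could be continued past $\kappa_c$. Given $\sigma>0$, the margin is thus below $\sigma/2$ at some $\kappa_2<\kappa_c$, and Eq.~(\ref{margin}) gives $\limsup\kappa_\sigma\le\kappa_2$. Together with the lower bound, this proves (ii).

For (iii) and (iv), observe that the envelope branch is real, by uniqueness. If $\kappa_c$ is finite, compactness provides a real, weakly stable solution at $\kappa_c$ whose Hessian has a zero mode. Imaginary perturbations see the operator $H-\Phi\ge0$. This operator has no zero mode, since its ground state $\phi_0>0$ would satisfy $0=\langle\phi_0,(H-\Phi)A\rangle=\kappa\phi_0(0)$. Hence $H-\Phi$ is strictly positive, and its Green function $A/\kappa$ is positive. Real perturbations see $H-\Phi-2AGA$. If $G\le0$ this operator is also strictly positive, which is a contradiction. So $\kappa_c=\infty$, and (iv) follows.

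If $G=g>0$, the zero mode is the simple, positive ground state $\phi$ of $H-3gA^2$. Then $E_0'''[\phi,\phi,\phi]=-6g\int A\phi^3$ and $\partial_\kappa E_0'[\phi]=-3g\int A^2\Gamma\phi$ are both nonzero. The branch thus ends in a nondegenerate fold. Such a fold persists, and moves continuously, under perturbations that are small in $C^3$. These include a small change of $G$ and the passage to $\epsilon>0$, so $\Lambda_0\to\kappa_c^{-2}$ for all $G$ near $g$.

To bound $\kappa_c$ for $G=g$, let $\phi_1>0$ solve $H\phi_1=\lambda_1\Gamma^2\phi_1$ with the lowest eigenvalue. Since $a=gH^{-1}A^3>0$, we have $A^3\ge\frac{27}4\kappa^2\Gamma^2a$. Pairing $Ha=gA^3$ with $\phi_1$ gives $g\kappa^2\le4\lambda_1/27$. We estimate $\lambda_1$ with the trial function $e^{-|\XX|}$, whose squared $H^1$ norm is $\pi$. The identity $K_0(r)^2=2\int_0^\infty K_0(2r\cosh\tau)\,d\tau$ and the substitution $\sinh\tau=\tan\vartheta$ give
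\begin{align*}
\int_0^\infty\! re^{-2r}K_0^2\,dr&=\frac12\int_0^{\pi/2}\!\Big(\frac{\cos\vartheta}{\sin^2\vartheta}-\frac{\vartheta\cos^2\vartheta}{\sin^3\vartheta}\Big)d\vartheta\\
&=(2\mathcal C-1)/4,
\end{align*}
where $\mathcal C=0.91597$ is Catalan's constant. Thus $\lambda_1\le8\pi^2/(2\mathcal C-1)$ and $g\kappa_c^2<14.1$. With Eq.~(\ref{lower}), this proves (iii).

We now turn to the dipolar gas and prove (v). In axial oscillator units ($a_z=\omega_z=1$), the quasi-two-dimensional interaction is~\cite{Fischer,Ticknor} $\hat W=\gamma[2-3R(q)]$, where $q=k/\sqrt2$ and
\[
R=\sqrt\pi\,qe^{q^2}\mathrm{erfc}\,q=1-2\int_0^\infty\tau e^{-\tau^2-2q\tau}d\tau .
\]
The coupling is $\gamma=2\sqrt{2\pi}\,n_0d^2/3$, for areal density $n_0$ and dipole moment $d$. The integral shows that $R'>0$ and $R''<0$. So $\omega^2/k^2=q^2/2+\hat W$ is strictly convex and initially decreasing. It has a single nondegenerate minimum, and our assumptions hold whenever $v_L^2>0$.

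From here on, $q$ denotes the position of this minimum. Then $h=q^2/2$, the coupling $\gamma=q/3R'$ increases with $q$, and
\begin{gather*}
\alpha=\frac14\Big(1+\frac{q|R''|}{R'}\Big),\qquad\frac{c^2}{h}=\frac4{3qR'},\\
\frac{L_2}{h}=3-2\int_1^2\frac{R'(\lambda q)}{R'(q)}\,d\lambda .
\end{gather*}
The ratio $q|R''|/R'$ is the mean of $\nu>0$ with weight $\nu^2e^{-\nu-\nu^2/4q^2}$, so it increases with $q$. Both $\alpha$ and $L_2/h$ therefore increase with $q$. At $q=1.2$, tabulated values of erfc~\cite{AS} give $R'=0.203$, $\alpha=0.681$, $L_2/h=1.98$ and $v_L^2<0$. Since $v_L^2$ is concave in $\gamma$ and vanishes at $\gamma=0$, every stable gas has $q<1.2$.

If $W_1\ge0$, all terms of Eq.~(\ref{G}) are nonnegative and $\bar G>0$. If $W_1<0$, then $q>0.7$, because $R(0.7)=0.653<2/3$. In this range $c^2<10h$, $L_2<2h$ and $2\sqrt\alpha<5/3$. Put $w=-W_1/h\in(0,1)$, so that $v_L^2=h(1-w)$ and $\beta=(1-w)/4$. Then
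\[
\frac{\bar s}{h}\ge-w+\frac{2(1-w)^{3/2}}{5/3+\sqrt{1-w}}\ge0.594-1.64\,w .
\]
The last step holds because the middle expression is convex and lies above its tangent at $w=3/4$. Using $\overline{s^2}\ge\bar s^2\ge-h\bar s-h^2/4$ in Eq.~(\ref{G}), we find
\[
\frac{\bar G}{h}\ge1.9\,\frac{\bar s}{h}-0.025+\frac94w^2\ge2.25w^2-3.12w+1.10 .
\]
This quadratic has a negative discriminant, which proves (v).

The positive sign is a property of the dipolar interaction and does not hold for every roton. As $v_L\to0$, $G$ tends to the constant $h^2/c^2-2h+9h^2/2L_2$. This is negative for any interaction with $c^2>2h$ and $\hat W(2k_0\ee)\ge0$, and then (iv) applies. For dipoles the instability lies at $q\simeq1.14$, where $\alpha\simeq0.67$ and the constant is $g\simeq0.31$. Statement (iii) therefore applies close to the instability. Taking $U\to0$ first, we obtain
\begin{equation}
1-\frac{v_c}{v_L}\simeq C_d\,\frac{U^2V_r^2}{v_L^4},\qquad0.043\lesssim C_d\lesssim0.056 .
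\label{soft}
\end{equation}
The rapid growth as the roton softens agrees qualitatively with the trend reported in Ref.~\cite{Wilson}.

The mechanism in an extended gas is different from the one proposed there. The direct local action of the laser on the rotons, including the density change near the beam, is contained in the first two lines of Eq.~(\ref{small}) and drops out. Instead, the laser drives a coherent cloud of rotons, of length $\sqrt\alpha/\epsilon$, which becomes unstable through its own attraction. This is why reversing the sign of $V$ leaves the leading shift unchanged.

Our proof has definite limits. It concerns mean-field theory for a gas that is uniform in the plane and has a frozen axial profile, an approximation that is only qualitative for $\gamma\gtrsim1$. It does not cover traps smaller than the roton cloud, or the dynamics after energetic stability is lost. Outside the range of (iii), we have not excluded that the margin touches zero at $\kappa_c$ and then recovers. In that event (i) and (ii) still hold, but $\Lambda_0$ need not converge to $\kappa_c^{-2}$.

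Finally, we estimate the size of the effect from the closed formulas above. Consider $^{164}$Dy with its scattering length tuned to zero and $\omega_z=2\pi\times500$~Hz, so that $a_z=0.35\,\mu$m. At $q=1.1$, corresponding to $n_0\simeq130\,\mu\mathrm m^{-2}$, we have $v_L\simeq0.27$~mm/s, $\bar G\simeq0.17$ and $\|G\|\simeq0.34$. A beam $V=\pm e^{-2r^2/b^2}$ has $V_r=\frac\pi2b^2e^{-k_0^2b^2/8}$, which peaks at the waist $b=2\sqrt2/k_0\simeq0.64\,\mu$m. For this waist and $U=0.04\,\hbar\omega_z$, the leading-order bounds (\ref{main}) put $v_c$ between about 1.4\% and 9\% below $v_L$. The roton cloud is then 3 to $7\,\mu$m long. In a box trap much wider than this, red- and blue-detuned beams should give the same quadratic shift, and the dependence of that shift on the waist would measure the roton wave number.

\end{document}
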